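\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}

\title{The value of shifted data to an adaptive learner:\\ An effective sample size theorem under random distribution shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Data Usefulness Coefficient (DUC) of Zhang and Rothenh\"ausler forecasts, without outcomes, how much a randomly shifted dataset will improve a smooth parametric risk minimizer. Its meaning for trees and other adaptive methods was left open. We show that it measures an exchange rate between shifted records and target records that does not depend on the method. Consider any learner that reads slightly randomized data through adaptively chosen averages. We prove that its fitted model has nearly the same distribution on the weighted sources as on $N$ i.i.d.\ target records, where the DUC is the relative gain in $N$. With $m$ perturbed cells, the total variation error is $O(B/\sqrt m+U)$. Here $B$ is the leverage of the learner's queries and $U$ is their variation within cells. The threshold $B\asymp\sqrt m$ is sharp. Conversely, random reweightings of $N$ target records reproduce all the sources jointly for learners with noisy queries, so within this class no other way of combining sources does better. The proof rests on a dimension-free entropic central limit theorem for adaptive queries.
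\end{abstract}

\section{Introduction}

Suppose a hospital has $1{,}000$ labeled records and can buy $10{,}000$ more from another site. It plans to fit boosted trees, but it may later switch to a neural network, or reuse the records for a different outcome. Before paying, it would like to know how many of its own records the purchase is worth. The answer is useful only if it survives these changes of plan.

\citet{ZR25} gave an answer for one family of methods. When populations differ by many small random reweightings, their Data Usefulness Coefficient $\rho^2$ is the asymptotic fraction of excess risk that a new source removes, and it can be estimated from covariate means. Their theorem concerns weighted empirical risk minimization (ERM) with a smooth loss in fixed dimension, and its proof linearizes the estimator. Their real-data experiments use random forests, and they list the missing theory for such learners among the limitations of their work. A tree chooses each statistic after seeing the previous ones, and its output is a discontinuous function of them, so linearization is not available.

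We show that the learner need not be analyzed at all. In the example, suppose the shift adds variance $1/2500$ to the mean of each standardized variable. The purchase is then worth $(1/10000+1/2500)^{-1}=2000$ local records, and $\rho^2=2/3$. Our theorem says that, up to an error that we bound, the fitted model is distributed as if the hospital had collected $3{,}000$ records itself. If the learner's excess risk decays like $n^{-1}$, it falls by $67\%$, as the DUC predicts. If it decays like $n^{-1/2}$, it falls by $42\%$.

\paragraph{Our contribution.} We work with a fixed target and $K$ datasets, and write $N$ for their effective sample size.
\begin{itemize}
\item \textbf{One exchange rate for all query learners.} Weighted sources and $N$ i.i.d.\ target records give nearly the same law for the whole fitted model (Theorem~\ref{thm:main}). The bound is non-asymptotic. It involves no loss function, smoothness, convexity or parameter dimension. For a learning curve with exponent $\alpha$, the predicted gain is $1-(1-\rho^2)^\alpha$.
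\item \textbf{A converse.} A collection with larger $N$ can imitate a collection with smaller $N$, source by source (Theorem~\ref{thm:converse}). Hence the DUC ranking holds for all tasks simultaneously, and i.i.d.\ lower bounds apply to learners that combine the sources adaptively.
\item \textbf{Outcome-free implementation.} The equivalence persists when the weights are estimated from covariate means of the same datasets (Proposition~\ref{prop:est}).
\item \textbf{Sharp limits.} The equivalence can fail as soon as the learner's leverage exceeds order $\sqrt m$, and at leverage of order $m$ the DUC ranking can be wrong (Theorem~\ref{thm:sharp}).
\end{itemize}

\paragraph{Paper outline.} Section~\ref{sec:setting} defines the model and the learners, and Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:main} contains the main theorems. Section~\ref{sec:est} treats estimation, Section~\ref{sec:limits} gives examples at the limits of the theory, and Section~\ref{sec:disc} lists what remains open. The proofs are in the Appendix.

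\paragraph{Why we describe learners by their queries.} Some restriction on the learner is unavoidable. Records from a shifted source cluster in the cells that happened to receive large weights, and an unrestricted algorithm can detect this. Most methods, however, use the data only through averages, such as histograms in a node, gradients or moments. We leave the choice of averages and all computation on them unrestricted, and limit only how finely the averages probe the data.

\section{Setting}\label{sec:setting}

\paragraph{Random shift.} Let $P$ be the target distribution on a standard Borel space $\cZ$, partitioned into $m\ge2$ cells $I_1,\dots,I_m$ of probability $1/m$. A covariate-outcome pair is a function of $z\in\cZ$. Taking $\cZ=[0,1]$ with intervals as cells gives the construction used by \citet{ZR25} for data of any type. The cells need not be known.

Let $W_1,\dots,W_m$ be i.i.d.\ vectors in $\mathbb R^K$ with mean $\one$ and covariance $\Sigma$. Source $k$ has distribution $P_k$, where
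\[
\frac{dP_k}{dP}(z)=\frac{W_j^{(k)}}{\bar W^{(k)}}\quad\text{for }z\in I_j,\qquad \bar W^{(k)}=\frac1m\sum_{j=1}^m W_j^{(k)} .
\]
Given the weights, we draw independent samples $Z_{k1},\dots,Z_{kn_k}$ from $P_k$, with empirical measures $\hat P_k$. We call these $K$ datasets a \emph{collection}. The first source is the target itself, so $W_j^{(1)}\equiv1$. For some $\kappa\ge1$ and all $k$ we assume
\begin{equation}\label{eq:ass}
W_j^{(k)}\ge1/\kappa,\qquad E[(W_j^{(k)})^8]\le\kappa,\qquad 1/\kappa\le n_k/m\le\kappa .
\end{equation}
The law of the weights is otherwise arbitrary, and the sources may be correlated. An i.i.d.\ target sample is a collection with $K=1$.

For $\beta\in\mathbb R^K$ with $\one^\top\beta=1$, put $\hat P_\beta=\sum_k\beta_k\hat P_k$ and
\[
\Gamma=\frac\Sigma m+\diag\Big(\frac1{n_1},\dots,\frac1{n_K}\Big),\qquad N(\beta)=\frac1{\beta^\top\Gamma\beta}.
\]
The \emph{effective sample size} is $N=\max_\beta N(\beta)=\one^\top\Gamma^{-1}\one$, attained at $\beta^*=\Gamma^{-1}\one/N$. Write $N_K$ and $N_{K+1}$ for its values before and after a candidate is added. The proof of Theorem~1 in \citet{ZR25} shows that their coefficient is
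\begin{equation}\label{eq:duc}
\rho^2=1-N_K/N_{K+1}.
\end{equation}

\paragraph{Learners.} A learner $\cA$ accesses a weighted dataset $\mu$, such as $\hat P_\beta$, through $Q$ queries. At step $t$ it chooses a bounded function $\phi_t$ and a noise level $\tau_t\ge0$, as measurable functions of the earlier answers and a random seed. It receives
\[
a_t=(\mu+J)\phi_t+\tau_tg_t,\qquad J=\frac{\tau_0}{\sqrt{n_1}}\sum_{i=1}^{n_1}\xi_i\,\delta_{Z_{1i}} ,
\]
where the $g_t$ and $\xi_i$ are independent standard Gaussians. Its output $\cA(\mu)$ is any measurable function of the seed and the \emph{transcript} $a=(a_1,\dots,a_Q)$.

The \emph{jitter} $J$ perturbs the sample weights of the target records once, before training. Its level $\tau_0\in[0,m^{-1/2}]$ is part of the learner. Either kind of randomization is enough. If $\tau_0>0$ and all other $\tau_t$ vanish, the algorithm runs unmodified and only its input weights are perturbed. Both kinds may be of smaller order than the sampling error $m^{-1/2}$.

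Let $\phi=(\phi_1,\dots,\phi_Q)^\top$ be the queries along a transcript, and put
\[
M=m\big\{\tau_0^2\,P(\phi\phi^\top)+\diag(\tau_1^2,\dots,\tau_Q^2)\big\}.
\]
We assume that $M$ is always invertible. This holds if all answers are noisy, or if $\tau_0>0$ and no query is a linear combination of earlier ones in $L^2(P)$. Let $\Pi$ denote conditional expectation given the cell, under $P$. The learner's \emph{leverage} $B$ and its \emph{within-cell variation} $U$ are
\begin{equation}\label{eq:BU}
B=1\vee\sup\ \phi(z)^\top M^{-1}\phi(z),\qquad U=\sup\ P\big[(\phi-\Pi\phi)^\top M^{-1}(\phi-\Pi\phi)\big].
\end{equation}
The suprema are over seeds, transcripts and $z$. For exact answers and $\tau_0=\eta/\sqrt m$, the first supremum is $\eta^{-2}$ times the largest regression leverage in the span of the queries. Thus $B$ acts as an effective dimension.

\begin{remark}[When $U$ is small]\label{rem:U}
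If along each transcript the queries are constant on all but a fraction $\theta$ of the cells, then $U\le\theta B$. If $\tau_0=0$ and the queries come from a class $\Phi$, then $U\le\sup_{f\in\Phi}P(f-\Pi f)^2\cdot\sup\sum_t(m\tau_t^2)^{-1}$. In the construction on $[0,1]$, the first factor tends to zero for every fixed class that is totally bounded in $L^2(P)$. A condition of this kind is needed, because a query with $\Pi\phi_t=0$ has the same mean under every $P_k$ as under $P$.
\end{remark}

\paragraph{Notation.} We write $\mu f=\int f\,d\mu$, and $\mathbb P_n$ for the empirical measure of $n$ i.i.d.\ draws from $P$. In $\cA(\mathbb P_n)$ the jitter is placed on these $n$ draws. Expectations $E$ and norms $\|\cdot\|_p$ are over all randomness, including the shift. Total variation distance and relative entropy are $\TV$ and $\KL$, and $|\cdot|$ is the Euclidean norm. The letter $c$ denotes constants that depend only on $\kappa$, the number of sources and a bound on $|\beta|$. By \eqref{eq:ass}, $|\beta^*|$ is bounded in terms of the first two.

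\section{Related work}\label{sec:related}

\paragraph{Random distribution shift.} The model is due to \citet{JR22}. \citet{JR24} extended it to correlated sources and derived the weights $\beta^*$ for ERM, and \citet{JER} tested its predictions on replication studies. Recent work adds a systematic shift component \citep{JR26} or adapts to target summaries \citep{ZR26}. This theory rests on central limit theorems for fixed lists of functions. The closest result beyond parametric models is that of \citet{LR25}. For one source with a randomly perturbed conditional law, they show that an effective sample size governs the convergence rate of local polynomial regression, and they prove a matching minimax rate for one perturbation model. We identify the full law of the fitted model, for general adaptive learners and several correlated sources.

\paragraph{Scaling laws with several sources.} \citet{Has21} modeled data composition as changing the constant of a learning curve but not its exponent. \citet{JMS24} proposed a scaling law for weighted ERM with surrogate data and analyzed it in several models. \citet{WCMM26} and \citet{KCSM26} characterize the risk of high-dimensional linear regression on heterogeneous sources, and the latter select datasets from summary statistics. These analyses cover structured shifts and dimensions beyond our range, but each is tied to particular estimators.

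\paragraph{Statistical queries and adaptive data analysis.} Describing a learner by its queries goes back to \citet{Kea98}, and noisy empirical queries to work on privacy such as \citet{BDMN05}. \citet{DFH15} and \citet{BNS16} bound the error of adaptively chosen answers. We need their joint distribution, at a precision finer than the sampling error. Jointly Gaussian answers have been used as a model for adaptive analysis \citep{RZ16,WLF16}, and Proposition~\ref{prop:clt} gives conditions under which this model is accurate. \citet{TT18} used randomization to obtain Gaussian limits after selection.

\paragraph{High-dimensional central limit theorems.} For a fixed list of statistics of an i.i.d.\ sample, the dimension threshold $\sqrt n$ is familiar from \citet{Car02}, \citet{Zha18} and \citet{EMZ20}. Bounding a smoothed score by the remainder in a Stein identity is an idea of \citet{LNP15} and \citet{Bon20}. Our coupling is a size-bias coupling in the sense of \citet{GR96}. The new steps are a logarithmic Sobolev inequality for adaptive transcripts (Lemma~\ref{lem:lsi}), its application to randomly shifted samples, and the treatment of exact answers (Lemma~\ref{lem:jitter}).

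\section{Measuring data usefulness for adaptive learners}\label{sec:main}

\subsection{Shifted sources act like $N$ target records}

\begin{theorem}[Effective sample size]\label{thm:main}
Assume \eqref{eq:ass}. Let $\one^\top\beta=1$ and $n=\lceil N(\beta)\rceil$. For every target $P$, every partition and every learner $\cA$,
\[
\TV\big(\cA(\hat P_\beta),\,\cA(\mathbb P_n)\big)\le c\Big(\frac{B}{\sqrt m}+U\Big).
\]
\end{theorem}

Because the bound is in total variation, it applies to every feature of the fitted model at every scale. Examples are its excess risk, its selected variables and the coverage of any interval it reports. The number of queries and the number of rounds of adaptivity enter only through $B$ and $U$.

\begin{remark}
Some randomization is necessary. The exact frequencies of an i.i.d.\ sample are multiples of $1/n$, and weighted frequencies generally are not.
\end{remark}

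The theorem converts any learning curve into a forecast of data value. Let $m\to\infty$ with $\Sigma$ fixed and the ratios $n_k/m$ converging, and let $\rho^2$ be the limit of \eqref{eq:duc}. Let $\cA_n$ be a learner tuned for sample size $n$. Write $e_n\ge0$ for the excess target risk of $\cA_n(\mathbb P_n)$, and $R(n)=Ee_n$. As in \citet{ZR25}, we clip the risk. Let $\mathcal E^K$ be the mean excess risk of $\cA_{\lceil N_K\rceil}$ on the optimally weighted $K$ sources, after clipping at $G\,R(m)$.

\begin{corollary}[Predicted gain]\label{cor:curve}
Suppose $R$ is regularly varying with index $-\alpha$ and the variables $e_n/R(n)$ are uniformly integrable. If the learners used with $K$ and $K+1$ sources have $B=o(\sqrt m)$ and $U=o(1)$, then
\[
\lim_{G\to\infty}\limsup_{m\to\infty}\Big|\frac{\mathcal E^K-\mathcal E^{K+1}}{\mathcal E^K}-\big\{1-(1-\rho^2)^\alpha\big\}\Big|=0 .
\]
\end{corollary}

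For $\alpha=1$ this is the formula of \citet{ZR25}. In general, the sources enter only through $\rho^2$, and the learner and task enter only through $\alpha$. The following examples bound $B$. In each of them $\eta\in(0,1]$ may tend to zero.

\paragraph{Example 1 (any method, categorical data).} Suppose the covariate-outcome pair takes $D$ values, each with probability at least $1/(\kappa D)$. Ask for the $D$ weighted frequencies exactly, with $\tau_0=\eta/\sqrt m$. Then $B\le\kappa D/\eta^2$. If the values occupy intervals of $[0,1]$, at most $D$ cells contain more than one value, so $U\le BD/m$. Thus every algorithm applied to the weighted table is covered when $D=o(\eta^2\sqrt m)$. This includes a fully grown random forest whose bootstrap samples are drawn from the table.

\paragraph{Example 2 (an unmodified classification tree).} Suppose there are $p$ covariates with $S$ levels each and a binary outcome, and every combination has probability at least $1/(2\kappa S^p)$. Grow a CART tree on exact weighted counts, with $\tau_0=\eta/\sqrt m$, requiring each leaf to contain at least a fraction $\lambda$ of the grid. A linear combination $f$ of all the candidate split statistics is additive in the covariates on each leaf, for each outcome value. On a box, the square of an additive function is at most $pS$ times its average square. Hence $f(z)^2\le(2\kappa pS/\lambda)Pf^2$, and $B\le2\kappa pS/(\lambda\eta^2)$.

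\paragraph{Example 3 (ensembles and neural networks).} Take $\tau_0=0$ and $\tau_t=\eta/\sqrt m$, so that $B=1\vee\eta^{-2}\sup\sum_t\phi_t(z)^2$. Consider a forest or boosting machine with $T$ trees of depth $d$, built from node histograms of counts and of residuals bounded by one. Each record enters at most $2pd$ queries per tree, so $B\le2pdT/\eta^2$. For $T$ steps of full-batch gradient descent with per-record gradients clipped to norm one, $B\le T/\eta^2$. This holds for any architecture and any number of parameters.

\medskip
The probabilistic core of Theorem~\ref{thm:main} is easiest to see without shift, where the constant is explicit. Let $\mathbb G$ be the centered Gaussian process with covariance $\mathrm{Cov}_P$.

\begin{proposition}[Central limit theorem for adaptive queries]\label{prop:clt}
Let $\tau_0=0$ and $\tau_t>0$ for $t\ge1$. Suppose $\sum_t\{\phi_t(z)-\phi_t(z')\}^2/(n\tau_t)^2\le b$ for all transcripts and all $z,z'$. Let $a$ and $a'$ be the transcripts obtained from $\mathbb P_n$ and from $P+n^{-1/2}\mathbb G$. Then
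\[
\KL(a\,\|\,a')\le\tfrac n2\,(e^b-1-b).
\]
\end{proposition}

For $Q\le n$ queries with values in $[0,1]$ and noise $n^{-1/2}$, the bound is $O(Q^2/n)$, however the queries are chosen.

\subsection{No other use of the sources does better}

Theorem~\ref{thm:main} concerns one weighted pool. One could instead pretrain and fine-tune, learn source-specific corrections, or change the weights during training. To cover such strategies, let a \emph{multi-source learner} choose vector-valued queries $\phi_t=(\phi_t^k)_k$ and levels $\tau_t>0$, and receive $\sum_k\hat P_k\phi^k_t+\tau_tg_t$. In line with \eqref{eq:BU}, put
\[
B=1\vee\sup\sum_t\frac{|\phi_t(z)|^2}{m\tau_t^2},\qquad U=\sup\sum_t\frac{P|\phi_t-\Pi\phi_t|^2}{m\tau_t^2}.
\]

Consider two collections for the same target and cells. Mark the second with primes, and suppose $N\ge N'$. By Cauchy--Schwarz, $(\one^\top x)^2\le N'x^\top\Gamma'x$, so $\Omega=\Gamma'-\one\one^\top/N$ is positive semidefinite. Assume $n_1$ is even. Draw independent vectors $\zeta_1,\dots,\zeta_{n_1/2}$, each equal to $(n_1\Omega)^{1/2}$ times a vector of independent random signs. Define $K'$ signed reweightings of the first collection by
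\begin{equation}\label{eq:sim}
\tilde P_l=\hat P_{\beta^*}+\frac1{n_1}\sum_{i=1}^{n_1/2}\zeta_{il}\,\big(\delta_{Z_{1,2i-1}}-\delta_{Z_{1,2i}}\big),\qquad l=1,\dots,K'.
\end{equation}
This rule uses only $\Gamma$ and $\Gamma'$. It does not use $P$, the cells, the learner or the task.

\begin{theorem}[A larger effective sample size dominates]\label{thm:converse}
Suppose both collections satisfy \eqref{eq:ass} and $N\ge N'$. For every multi-source learner $\cA$,
\[
\TV\big(\cA(\hat P'_1,\dots,\hat P'_{K'}),\ \cA(\tilde P_1,\dots,\tilde P_{K'})\big)\le c\Big(\frac B{\sqrt m}+U\Big).
\]
\end{theorem}

This is a comparison of experiments in the spirit of \citet{Bla53}, restricted to query learners. By \eqref{eq:duc}, whatever such a learner achieves with one candidate can be reproduced with any candidate of larger DUC.

Now let the first collection be an i.i.d.\ target sample of size $n=2\lceil N'/2\rceil$. Then $\cA(\tilde P_1,\dots,\tilde P_{K'})$ is a randomized procedure based on $n$ i.i.d.\ records. Take any loss with values in $[0,1]$ and any family of targets, with $U$ replaced by its supremum over the family. The worst-case risk of $\cA$ on the shifted sources is then at least the i.i.d.\ minimax risk at sample size $n$, minus $c(B/\sqrt m+U)$. Together with Theorem~\ref{thm:main}, this fixes the value of a collection from both sides.

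\section{Estimation of the effective sample size}\label{sec:est}

The matrix $\Gamma$ is unknown in practice. Following \citet{JR24} and \citet{ZR25}, we estimate it from covariate means. Let $X=(X_1,\dots,X_L)^\top$ be covariate features, standardized using known target moments so that $PX=0$ and $P(XX^\top)=I$. Assume $|X|^2\le\kappa L$, and put $U_X=P|X-\Pi X|^2$. Form the vectors
\[
V_\ell=(\hat P_kX_\ell)_{k\le K}+n_1^{-1/2}\chi_\ell,\qquad \chi_\ell\sim \mathcal N(0,I_K)\text{ independent}.
\]
Let $\hat\Gamma$ be the matrix $L^{-1}\sum_\ell V_\ell V_\ell^\top-I/n_1$ with its eigenvalues clipped to $[\kappa^{-2}/n_1,\,2K\kappa^2/n_1]$. This interval contains the spectrum of $\Gamma$. Put $\hat N=\one^\top\hat\Gamma^{-1}\one$ and $\hat\beta=\hat\Gamma^{-1}\one/\hat N$. Neither requires outcomes or knowledge of $m$.

\begin{proposition}[Outcome-free forecast and weights]\label{prop:est}
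Assume \eqref{eq:ass}. For every $u>0$ and every learner $\cA$,
\begin{align*}
\Pr\big(|\hat N/N-1|>u\big)&\le c\Big(\frac1{Lu^2}+\frac L{\sqrt m}+U_X\Big),\\
\TV\big(\cA(\hat P_{\hat\beta}),\,\cA(\mathbb P_{\lceil N\rceil})\big)&\le c\Big(\sqrt{\frac BL}+\frac{B+L}{\sqrt m}+U+U_X\Big).
\end{align*}
\end{proposition}

The first bound, applied with and without the candidate, gives a consistent estimate of $\rho^2$ when $L\to\infty$, $L=o(\sqrt m)$ and $U_X\to0$. The second shows that the forecast is realized with estimated weights if also $B=o(L)$ and $U\to0$. No sample splitting is needed.

\section{Examples at the limits of the theory}\label{sec:limits}

Consider the collection with $n_1=n_2=m$ in which $W^{(2)}$ equals $1/2$ or $3/2$ with equal probability. It has $N=1.8m$ and $\beta^*=(5/9,4/9)$.

\begin{theorem}[Sharpness]\label{thm:sharp}
For this collection the following hold.
\begin{enumerate}
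\item[(a)] For every sequence with $B_m/\sqrt m\to\infty$, there are learners with $B\le B_m$ and $U=0$ such that $\TV(\cA(\hat P_{\beta^*}),\cA(\mathbb P_{\lceil N\rceil}))\to1$.
\item[(b)] There are a family of classification problems and a learner with $B=O(m)$ and $U=0$ whose worst-case error on $\hat P_{\beta^*}$ is below $0.077$ for large $m$. Every procedure based on $\lceil1.85m\rceil$ i.i.d.\ target records has worst-case error above $0.078$ for large $m$.
\end{enumerate}
\end{theorem}

In (b), an unshifted candidate of size $0.85m$ has a larger DUC than the shifted candidate but is less useful. In (a), the learner is designed to detect the third moment of the cell counts. Stable learners can tolerate a higher dimension, as the next result shows. Here $\mathcal W_2$ is the quadratic Wasserstein distance.

\begin{proposition}[Lipschitz learners up to dimension $o(m)$]\label{prop:w2}
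Let $\phi:\cZ\to\mathbb R^D$ be fixed, with $D\le m$, $P(\phi\phi^\top)\preceq I$ and $|\phi|^2\le\kappa D$. Put $\delta=P|\phi-\Pi\phi|^2/D$. In the setting of Theorem~\ref{thm:main}, without any noise or jitter,
\[
\mathcal W_2(\hat P_\beta\phi,\ \mathbb P_n\phi)\le c\sqrt{D/m}\,\big\{(D/m)^{1/6}+\delta^{1/4}\big\}.
\]
\end{proposition}

Suppose $D=o(m)$ and $\delta\to0$. Then every $1$-Lipschitz function of these coefficients has the same root mean squared error under both samples, up to $o(\sqrt{D/m})$. This covers orthogonal series estimators with any convex penalty or constraint.

\section{Discussion}\label{sec:disc}

For query learners, a randomly shifted collection is equivalent to a target sample of a definite size, and the DUC is the relative change in that size. This gives a reason for one coefficient to rank datasets correctly across very different methods.

The results have limits. The constants in the shifted case are not explicit and depend on $K$. Methods that handle individual records, such as nearest neighbors or fully grown trees on continuous covariates, are not covered. Theorem~\ref{thm:converse} is proved for noisy answers only. For leverage between $\sqrt m$ and $m$, we do not know whether knowledge of the full law of the weights would restore a converse.

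We also keep the target fixed, whereas \citet{ZR25} allow it to be perturbed. This restriction cannot be dropped from a statement about all learners. With a random target $P_1$, the estimator $(\hat P_\beta y+Py)/2$ of $P_1y$ has a risk that involves $\mathrm{Cov}(\beta^\top W-W^{(1)},W^{(1)})$, which is not a function of the effective sample size. Finding the largest class of learners for which the DUC remains valid in that case is a natural next question.

\section*{Appendix}
\appendix

\section{Details of main results}

The proofs use four lemmas, which are stated and proved in Appendix~\ref{app:lemmas}. We condition on the learner's seed throughout. Since the output is a function of the transcript, it suffices to compare laws of transcripts.

\subsection{Gaussian approximation of transcripts}\label{app:gauss}

A sequence is \emph{predictable} if its $t$-th term depends only on $a_{<t}$. A matrix $A=A(a)$ is predictable if its leading $t\times t$ block depends only on $a_{<t}$, for each $t$. For predictable positive definite $A$, put
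\[
\gamma_A(a)=\det(2\pi A(a))^{-1/2}\exp\{-a^\top A(a)^{-1}a/2\}.
\]
Let $A=\Lambda\Lambda^\top$ be the Cholesky factorization. Row $t$ of $\Lambda$ and of $\Lambda^{-1}$ depends only on $a_{<t}$. Hence $\gamma_A$ is a probability density, under which $(\Lambda^{-1}a)_t$ is standard Gaussian given $a_{<t}$. By sequential Gram--Schmidt, it is the law of adaptively chosen linear measurements of a centered Gaussian process when their covariance Gram matrix is $A(a)$.

A procedure is in \emph{standard form of size} $B\in[1,m]$ if
\[
a_t=\sum_k\hat P_k\psi_t^k+g_t,\qquad \sum_t|\psi_t(z)|^2\le cBm\quad\text{for all }a,z,
\]
with predictable $\psi_t:\cZ\to\mathbb R^K$. Subtracting $\sum_kP\psi_t^k$ from $a_t$ is an invertible change of the transcript, after which $P\psi_t=0$. We then call the procedure \emph{centered}. Define the Gram matrices
\[
C_{st}=\sum_k\frac{P(\psi_s^k\psi_t^k)}{n_k}+\frac1mP\big[(\Pi\psi_s)^\top\Sigma\,\Pi\psi_t\big],\qquad C^\Gamma_{st}=P(\psi_s^\top\Gamma\psi_t).
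\]

\begin{proposition}\label{prop:gauss}
For a centered procedure in standard form of size $B$, $\KL(a\,\|\,\gamma_{I+C})\le cB^2/m$. If also $\sum_t\sum_{k\ge2}P(\psi^k_t-\Pi\psi^k_t)^2\le cUm$ for all transcripts, then
\begin{equation}\label{eq:gauss}
\KL(a\,\|\,\gamma_{I+C^\Gamma})\le c(B^2/m+U),\qquad \TV(a,\gamma_{I+C^\Gamma})\le c(B/\sqrt m+U).
\end{equation}
\end{proposition}

\begin{proof}
The matrix $C^\Gamma-C$ has entries $m^{-1}P[(\psi_s-\Pi\psi_s)^\top\Sigma(\psi_t-\Pi\psi_t)]$, and the first row of $\Sigma$ is zero. It is therefore positive semidefinite with trace at most $cU$. So \eqref{eq:gauss} follows from the first claim, Lemma~\ref{lem:compare} and Pinsker's inequality.

\emph{Step 1: reduction to a posterior mean.} Put $h=\sum_tg_t\psi_t$ and $\epsilon=\sqrt{B/m}\in[m^{-1/2},1]$. Write $Y\approx Y'$ if $\|Y-Y'\|_2\le c\epsilon^2$. Let $q_k$ be the $P$-density of the posterior mean measure $E[\hat P_k\mid a]$. We will find $u_k=u_k(a)$, not depending on $z$, such that for every $z$
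\begin{equation}\label{eq:claim}
r_k(z):=q_k(z)-u_k-E\Big[\frac{h^k(z)}{n_k}+\frac1m\sum_l\Sigma_{kl}\,\Pi h^l(z)\ \Big|\ a\Big]\approx0 .
\end{equation}
Assume this, and apply Lemma~\ref{lem:lsi} with $A=I+C$. Since the queries are centered, the vector $\bar e$ of that lemma has entries $\bar e_t=P(\psi_t^\top r)$. For $x\in\mathbb R^Q$ we have $x^\top Ax\ge P|\sum_tx_t\psi_t|^2/(\kappa m)$. By Cauchy--Schwarz, $(x^\top\bar e)^2\le\kappa m\,P|r|^2\,x^\top Ax$. Hence $\bar e^\top A^{-1}\bar e\le\kappa mP|r|^2$, whose mean is at most $cm\epsilon^4=cB^2/m$.

\emph{Step 2: a coupling.} Fix $k$ and $z\in I_j$. Modify the data in three stages, using fresh randomness.
\begin{enumerate}
\item[(i)] In each source $l$, replace every record in $I_j$ by a draw from $P_l(\cdot\mid I_j^c)$. This distribution does not involve $W_j$. Call the resulting empirical measures $\hat P^\circ_l$.
\item[(ii)] Draw an independent copy $W'=(W'_l)_l$ of $W_j$. Let $\omega_l$ be the density of source $l$ on $I_j$ after $W_j$ is replaced by $W'$. Independently with probability $\omega_l/m$, replace each record of source $l$ by a draw from $P(\cdot\mid I_j)$. Call the result $\hat P'_l$.
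\item[(iii)] Replace a uniformly chosen record of source $k$ by $z$. Call the result $\hat P''_l$.
\end{enumerate}
After (ii), the weights and the data have their original joint law. Let $\Delta^\circ,\Delta',\Delta''$ be the differences between these three vectors of measures and $(\hat P_l)_l$. For such a vector write $\Delta(\psi)=\sum_l\Delta_l\psi^l$, and let $\|\Delta\|$ be the sum of the total variation norms.

Let $T\ge1$ count all the replacements. Given the weights and $W'$, $T-1$ is a sum of $2K$ binomial variables with means at most $cW_j^{(l)}$ or $cW'_l$. So $\|T\|_8\le c$. Each of the three differences, and each of their components, satisfies $\|\Delta\|\le cT/m$. Let $\Delta$ be any vector with this bound, and let $(\Delta,V)$ be a function of the variables other than $g$. Minkowski's inequality and the orthogonality of martingale increments give
\begin{equation}\label{eq:small}
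\sum_t\Delta(\psi_t)^2\le c\epsilon^2T^2,\qquad\|V\Delta(h)\|_2\le c\epsilon\|VT\|_2 .
\end{equation}
By \eqref{eq:ass} and Rosenthal's inequality, we also have
\begin{equation}\label{eq:omega}
\|\omega_l\|_8\le c,\qquad\|\omega_l-W'_l\|_4\le cm^{-1/2}\le c\epsilon,\qquad\|\omega_l-W'_l/\bar W^{(l)}\|_2\le c/m .
\end{equation}

Let $L_\Delta=\exp\{\Delta(h)-\frac12\sum_t\Delta(\psi_t)^2\}$. This is the likelihood ratio of the transcript when the data are changed by $\Delta$. By symmetry of the cells, each record has marginal law $P$. Hence, by Bayes' rule, $q_k(z)$ is the ratio of two densities of $a$: its density given that a uniformly chosen record of source $k$ equals $z$, and its unconditional density. This conditioning tilts the law of the weights by $dP_k/dP(z)$ and leaves the other records i.i.d.\ given the weights. Computing with the copy produced in (ii) gives
\begin{equation}\label{eq:palm}
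q_k(z)=E[\omega_kL_{\Delta''}\mid a],\qquad 1=E[L_{\Delta'}\mid a].
\end{equation}
Computing with the original data gives $q_k(z)=E[(W_j^{(k)}/\bar W^{(k)})L_\Delta\mid a]$, where $\Delta$ replaces a single record. By Lemma~\ref{lem:mart}, it follows that $\|q_k(z)\|_4\le c$.

\emph{Step 3: linearization.} Let $H$ be the event $\{\epsilon T\le1\}$. By Lemma~\ref{lem:mart} and \eqref{eq:small},
\[
\|\omega_k\{L_{\Delta''}-1-\Delta''(h)\}1_H\|_2\le c\epsilon^2\|\omega_kT^2\|_2\le c\epsilon^2 .
\]
On $H^c$ we have $1+\epsilon T\le2\epsilon^2T^2$, so \eqref{eq:small} gives $\omega_k\{1+\Delta''(h)\}1_{H^c}\approx0$. It remains to bound $Y=E[\omega_kL_{\Delta''}1_{H^c}\mid a]$. We have $0\le Y\le q_k(z)$ and $EY=E[\omega_k1_{H^c}]\le\epsilon^6E[\omega_kT^6]\le c\epsilon^6$. By H\"older's inequality, $EY^2\le(EY)^{2/3}(EY^4)^{1/3}\le c\epsilon^4$.

Thus $q_k(z)\approx E[\omega_k\{1+\Delta''(h)\}\mid a]$. The same argument applied to the second identity in \eqref{eq:palm} gives $E[\Delta'(h)\mid a]\approx0$. Subtracting,
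\begin{equation}\label{eq:three}
q_k(z)\approx E[\omega_k\mid a]+E[(\omega_k-1)\Delta'(h)\mid a]+E[\omega_k(\Delta''-\Delta')(h)\mid a].
\end{equation}

\emph{Step 4: the three terms.} The vector $W'$ is independent of the original weights and data, of $g$, and of stage (i). By \eqref{eq:omega}, the first term in \eqref{eq:three} is $\approx E[1/\bar W^{(k)}\mid a]$. In the other two, \eqref{eq:small} and \eqref{eq:omega} let us replace $\omega_k$ by $W'_k$.

For the second term, averaging over the replacements in (ii) turns $\Delta'(h)$ into
\[
\Delta^\circ(h)+\sum_l\frac{\omega_l}m\big\{\Pi h^l(z)-\hat P^\circ_lh^l\big\}.
\]
The part $\Delta^\circ(h)$ contributes nothing, because $E[W'_k-1]=0$. In the sum, \eqref{eq:small} and \eqref{eq:omega} let us replace $\omega_l$ by $W'_l$ and then $\hat P_l^\circ$ by $\hat P_l$. Since $E[(W'_k-1)W'_l]=\Sigma_{kl}$, the second term is
\[
\approx E\Big[\frac1m\sum_l\Sigma_{kl}\big\{\Pi h^l(z)-\hat P_lh^l\big\}\ \Big|\ a\Big].
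\]
For the third term, averaging over the record chosen in (iii) turns $(\Delta''-\Delta')(h)$ into $\{h^k(z)-\hat P'_kh^k\}/n_k$. By \eqref{eq:small} we may replace $\hat P'_k$ by $\hat P_k$. So the third term is $\approx E[\{h^k(z)-\hat P_kh^k\}/n_k\mid a]$. This proves \eqref{eq:claim} with
\[
u_k=E\Big[\frac1{\bar W^{(k)}}-\frac{\hat P_kh^k}{n_k}-\frac1m\sum_l\Sigma_{kl}\hat P_lh^l\ \Big|\ a\Big].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume $B\le\sqrt m$, since otherwise the bound is trivial. Let $M=\Lambda\Lambda^\top$ be the Cholesky factorization. Replace $a$ by $\sqrt m\,\Lambda^{-1}a$. This map can be inverted one coordinate at a time, and it is the same map for both datasets. The new queries $\psi=\sqrt m\,\Lambda^{-1}\phi$ are predictable, and
\[
\sum_t\psi_t(z)^2\le Bm,\qquad\sum_tP(\psi_t-\Pi\psi_t)^2\le Um .
\]
Put $v=\tau_0\psi$, so that $|v|^2\le B$. The definition of $M$ gives
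\[
P(vv^\top)+m\Lambda^{-1}\diag(\tau_1^2,\dots,\tau_Q^2)\Lambda^{-\top}=I .
\]
Hence $P(vv^\top)\preceq I$. Given the data, the errors in the new answers are predictably chosen linear functionals of $(\xi,g)$, with Gram matrix $I+(\hat P_1-P)(vv^\top)$. By Lemma~\ref{lem:jitter}, we may replace these errors by independent standard Gaussians at a cost of $cB/\sqrt m$ in total variation.

The procedure is now in standard form, with $\psi_t^k=\beta_k\psi_t$. Since $\one^\top\beta=1$, centering subtracts $P\psi_t$ for both datasets. Let $S_{st}=\mathrm{Cov}_P(\psi_s,\psi_t)$. By \eqref{eq:gauss}, the centered transcript from $\hat P_\beta$ is within $c(B/\sqrt m+U)$ of $\gamma_{I+S/N(\beta)}$.

We have $m/c\le n\le cm$, so the same argument applies with $K=1$. It puts the centered transcript from $\mathbb P_n$ within $cB/\sqrt m$ of $\gamma_{I+S/n}$. Finally, $0\le\{1/N(\beta)-1/n\}\tr S\le cB/m$, so Lemma~\ref{lem:compare} completes the proof.
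\end{proof}

\subsection{Proofs of Corollary~\ref{cor:curve} and Proposition~\ref{prop:clt}}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
Let $n=\lceil N_K\rceil$ and $\nu_K=\lim n/m\in(0,\infty)$. For fixed $G$, Theorem~\ref{thm:main} gives $\mathcal E^K/R(m)=E\min\{e_n/R(m),G\}+o(1)$. Regular variation gives $R(n)/R(m)\to\nu_K^{-\alpha}$. By uniform integrability, $\limsup_m|\mathcal E^K/R(m)-\nu_K^{-\alpha}|\to0$ as $G\to\infty$. The same holds for $K+1$, and $\nu_K/\nu_{K+1}=1-\rho^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Standardize the answers so that the queries are $\psi_t=(\phi_t-P\phi_t)/\tau_t$ and the noise has variance one. Then $a'$ has density $\gamma_{I+C}$ with $C_{st}=P(\psi_s\psi_t)/n$. Use the notation of Appendix~\ref{app:gauss}, and put $\Delta_z=(\delta_z-\delta_{Z_1})/n$. The posterior density of $Z_1$ at $z$ is $E[L_{\Delta_z}\mid a]$. Since $P\psi_t=0$,
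\[
\bar e_t=P(\psi_tr),\qquad r(z)=E[L_{\Delta_z}-1-\Delta_z(h)\mid a].
\]
As in Step 1, $\bar e^\top(I+C)^{-1}\bar e\le nPr^2$. Lemma~\ref{lem:mart} gives $Er(z)^2\le e^b-1-b$, and Lemma~\ref{lem:lsi} gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

\begin{proof}
Assume $B\le\sqrt m$. All the measures $\hat P_l'$ and $\tilde P_l$ have total mass one. We may therefore standardize both transcripts by the same map, so that the queries are $\psi_t=(\phi_t-P\phi_t)/\tau_t$. By \eqref{eq:gauss}, the transcript from $(\hat P'_l)_l$ is within $c(B/\sqrt m+U)$ of $\gamma_{I+C^{\Gamma'}}$.

Next view the first collection as a collection on $\cZ\times\cZ\times\{\pm1\}^{K'}$, with the product target and with cells determined by the first coordinate. Its target sample consists of the $n_1/2$ pairs in \eqref{eq:sim} together with their signs. The other sources receive dummy second and third coordinates. Assumption \eqref{eq:ass} holds with $2\kappa$ in place of $\kappa$.

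Write $\bar\psi=\one^\top\psi$. The query $\psi$ to $(\tilde P_l)_l$ is the query $\tilde\psi$ to this collection, where
\[
\tilde\psi^1=\tfrac12\big[\beta^*_1\{\bar\psi(z)+\bar\psi(z')\}+\zeta^\top\{\psi(z)-\psi(z')\}\big],\qquad\tilde\psi^k=\beta_k^*\,\bar\psi(z)\quad(k\ge2).
\]
Since $|\zeta|\le c$, these queries satisfy both hypotheses of Proposition~\ref{prop:gauss}. The quadratic form that defines their matrix $C^\Gamma$ is
\[
\frac2{n_1}E(\tilde\psi^1)^2+\sum_{k,l\ge2}\beta^*_k\beta^*_l\Gamma_{kl}\,P\bar\psi^2
=P(\psi^\top\Omega\psi)+\frac{P\bar\psi^2}N=P(\psi^\top\Gamma'\psi).
\]
So the transcript from $(\tilde P_l)_l$ is within $c(B/\sqrt m+U)$ of the same law $\gamma_{I+C^{\Gamma'}}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:est}}

\begin{proof}
Assume $B+L\le\sqrt m$, taking $B=1$ and $U=0$ for the first claim. Run the $KL$ covariate queries first, scaled to have unit noise. Then run the learner's queries $\hat\beta\psi_t$, standardized as in the proof of Theorem~\ref{thm:main}. Clipping ensures $|\hat\beta|\le c$. Lemma~\ref{lem:jitter} applies, with $v_t=0$ for the covariate queries, and it leaves a procedure in standard form of size $B+L$.

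By \eqref{eq:gauss}, at a total cost of $c\{(B+L)/\sqrt m+U+U_X\}$ we may replace $(\hat P_k-P)_k$ by a Gaussian process $G=(G_k)_k$ with $\mathrm{Cov}(Gf,Gf')=\Gamma\,\mathrm{Cov}_P(f,f')$. A series expansion gives a version of $G$ that is jointly measurable in the transcript.

Under $G$, the $V_\ell$ are i.i.d.\ $\mathcal N(0,\Gamma+I/n_1)$. Clipping is a projection onto a convex set that contains $\Gamma$. On this set, $\beta^*$ and $N/m$ are Lipschitz functions of $m\Gamma$. Hence $|\hat\beta-\beta^*|$ and $|\hat N/N-1|$ have $L^4$ norms at most $c/\sqrt L$. Chebyshev's inequality gives the first claim.

Put $G_*=\beta^{*\top}G$ and $G_\perp=G-\one G_*$. These processes are independent, because $\Gamma\beta^*=\one/N$. Also $\hat\beta^\top G=G_*+(\hat\beta-\beta^*)^\top G_\perp$. Condition on $G$ and the $V_\ell$, and use the chain rule. The relative entropy of the run with $\beta^*$ with respect to the run with $\hat\beta$ is at most
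\[
\frac12E\Big[|\hat\beta-\beta^*|^2\sum_t|G_\perp\psi_t|^2\Big],
\]
where the expectation is under the run with $\beta^*$. In that run the $\psi_t$ are independent of $G_\perp$. Given them, the sum is the squared norm of a centered Gaussian vector, and its mean is at most $cB$. So its second moment is at most $cB^2$. By Cauchy--Schwarz, the relative entropy is at most $cB/L$.

The run with $\beta^*$ has law $\gamma_{I+S/N}$. By the proof of Theorem~\ref{thm:main}, this is within $cB/\sqrt m$ of the law obtained from $\mathbb P_{\lceil N\rceil}$. Pinsker's inequality finishes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:sharp} and Proposition~\ref{prop:w2}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Let $r=\lceil m/B_m\rceil$ and $D=\lfloor\sqrt m\rfloor$, so that $r/D\to0$ and $Dr/m\to0$. Query the indicators of $D$ disjoint blocks of $r$ cells, with $\tau_0=0$ and $\tau_t=\sqrt r/m$. Then $B=m/r\le B_m$ and $U=0$. Output
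\[
Y=\frac{\sqrt r}D\sum_{t=1}^D\Big(\frac{ma_t-r}{\sqrt r}\Big)^3 .
\]

We first pass to Poisson counts. Given the weights, the number of records of a sample that fall in the blocks is binomial, with success probability $O(Dr/m)$. Replacing it by a Poisson variable with the same mean costs $O(Dr/m)$ in total variation. Replacing $\bar W^{(2)}$ by $1$ in that mean costs $O(\sqrt{Dr}\,E|\bar W^{(2)}-1|)=o(1)$. Neither change affects the law of the locations given their number.

After these changes the variables $ma_t$ are i.i.d. Each is $\sqrt r\,g_t$ plus a sum of $r$ independent copies of a mean-one variable. This variable is $\frac59\mathrm{Poi}(1)+\frac49\mathrm{Poi}(W^{(2)})$ for the collection, and $\frac mn\mathrm{Poi}(n/m)$ for the i.i.d.\ sample of size $n=\lceil1.8m\rceil$. Therefore $EY$ is its third cumulant. Sixth moments of $(ma_t-r)/\sqrt r$ are bounded, so $\mathrm{Var}\,Y=O(r/D)\to0$.

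The third cumulant of $\mathrm{Poi}(W^{(2)})$ is $1+3\,\mathrm{Var}\,W^{(2)}+E(W^{(2)}-1)^3=7/4$. So $Y$ converges in probability to $(125+112)/729=237/729$ for the collection, and to $(5/9)^2=225/729$ for the i.i.d.\ sample. The total variation distance tends to one.

(b) Let the covariate be the cell index $j$, and let the label be $s_j$, where $s\in\{\pm1\}^m$ is unknown. For uniformly random $s$, every procedure errs with probability $1/2$ on a cell that it has not seen. With $\lceil1.85m\rceil$ i.i.d.\ records, the worst-case error is therefore at least $\frac12e^{-1.85}-o(1)$, and $\frac12e^{-1.85}>0.0786$.

On the collection, query the label times the indicator of each cell, with noise $\eta/m$, and predict the sign of the answer. Then $B=m/\eta^2$ and $U=0$. A cell that has been seen contributes a signal of the correct sign and of size at least $4/(9m)$. A cell is unseen with probability tending to $e^{-1}Ee^{-W^{(2)}}=e^{-2}\cosh\frac12$. For every $s$, the error is thus at most $\frac12e^{-2}\cosh\frac12+\Pr\{g_1>4/(9\eta)\}+o(1)$. The first term is below $0.0764$, so $\eta=1/10$ suffices.
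\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:w2}]
Note that $\delta\le1$. Put $\eta^2=\kappa(D/m)^{1/3}+\delta^{1/2}\le\kappa+1$, and add independent $\mathcal N(0,\eta^2/m)$ noise to each coordinate. This defines a learner with $B\le\min(m,cD/\eta^2)$ and $U=D\delta/\eta^2$.

Let $\gamma$ be the Gaussian law with mean $P\phi$ and covariance $\mathrm{Cov}_P(\phi)/N(\beta)+\eta^2I/m\preceq cI/m$. By \eqref{eq:gauss} and Lemma~\ref{lem:compare}, both noisy vectors have relative entropy at most $c(B^2/m+U)\le cD\eta^2$ with respect to $\gamma$. Talagrand's inequality \citep{Tal96} states that $\mathcal W_2^2(\mu,\gamma)\le2\lambda\,\KL(\mu\|\gamma)$ when the covariance of $\gamma$ is at most $\lambda I$. So both noisy vectors are within $c\eta\sqrt{D/m}$ of $\gamma$ in $\mathcal W_2$. Removing the noise costs $\eta\sqrt{D/m}$ for each of them.
\end{proof}

\section{Proofs of supporting results}\label{app:lemmas}

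In the first two lemmas, $a_t=s_t+g_t$. The signal $s_t$ is a bounded function of $a_{<t}$ and of a random element $\mathcal D$ that is independent of $g$.

\begin{lemma}[Adaptive logarithmic Sobolev inequality]\label{lem:lsi}
Let $A$ be predictable and positive definite, with $A$ and $A^{-1}$ bounded. Put $e=a-Ag$ and $\bar e=E[e\mid a]$. Then
\[
\KL(a\,\|\,\gamma_A)\le\tfrac12E[\bar e^\top A^{-1}\bar e].
\]
\end{lemma}

\begin{proof}
Write $A=\Lambda\Lambda^\top$ as in Appendix~\ref{app:gauss}. Under $\gamma_A$, the conditional law of $a_t$ given $a_{<t}$ is $\mathcal N(\mu_t,\Lambda_{tt}^2)$, where $(a_t-\mu_t)/\Lambda_{tt}=(\Lambda^{-1}a)_t$. The true conditional density $p_t$ is a Gaussian location mixture, so $(\log p_t)'(a_t)=-E[g_t\mid a_{\le t}]$.

The Gaussian logarithmic Sobolev inequality \citep{Gro75} states that
\[
\KL(p\,\|\,\mathcal N(\mu,\sigma^2))\le\frac12\int\big\{\sigma(\log p)'(x)+(x-\mu)/\sigma\big\}^2p(x)\,dx .
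\]
Together with the chain rule, it gives
\[
\KL(a\,\|\,\gamma_A)\le\frac12\sum_tE\big\{(\Lambda^{-1}a)_t-\Lambda_{tt}E[g_t\mid a_{\le t}]\big\}^2 .
\]
Now $(\Lambda^{-1}e)_t=(\Lambda^{-1}a)_t-\Lambda_{tt}g_t-\sum_{u>t}\Lambda_{ut}g_u$. For $u>t$, the entry $\Lambda_{ut}$ is a function of $a_{<u}$, and $g_u$ is independent of $a_{<u}$. So the last sum has conditional mean zero given $a_{\le t}$. The term in braces therefore equals $E[(\Lambda^{-1}e)_t\mid a_{\le t}]=E[(\Lambda^{-1}\bar e)_t\mid a_{\le t}]$. By Jensen's inequality, the sum is at most $E|\Lambda^{-1}\bar e|^2$.
\end{proof}

\begin{lemma}[Likelihood ratios]\label{lem:mart}
Let $\delta_t$ be a function of $\mathcal D$ and $a_{<t}$, with $|\delta|^2\le b=b(\mathcal D)$. Put $Y=\delta^\top g$ and $L=\exp(Y-|\delta|^2/2)$. Given $\mathcal D$, $L$ is the likelihood ratio of $a$ when each $s_t$ is changed to $s_t+\delta_t$. Also given $\mathcal D$,
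\[
EY^4\le3b^2,\qquad E(L-1-Y)^2\le e^b-1-b,\qquad\|L-1\|_4\le c\sqrt b\quad\text{if }b\le c .
\]
\end{lemma}

\begin{proof}
The first statement follows by multiplying the conditional Gaussian densities. For the bounds, take an extra Gaussian $g_{Q+1}$ and put $\tilde Y=Y+(b-|\delta|^2)^{1/2}g_{Q+1}$. Successive conditioning gives $E\exp(\lambda\tilde Y-\lambda^2b/2)=1$ for all $\lambda$, so $\tilde Y\sim\mathcal N(0,b)$. The pair $(Y,L)$ is the conditional mean of $(\tilde Y,e^{\tilde Y-b/2})$ given $g_1,\dots,g_Q$. The bounds hold for the latter pair by direct calculation, and Jensen's inequality transfers them.
\end{proof}

\begin{lemma}[Changing the covariance]\label{lem:compare}
Let $A\succeq I$ and $A'\succeq A$ be predictable, with $\tr(A'-A)\le u$ for all transcripts. Then $\gamma_A\le e^{u/2}\gamma_{A'}$ pointwise, and hence $\TV(\gamma_A,\gamma_{A'})\le u/2$.
\end{lemma}

\begin{proof}
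For each fixed $a$, we have $(A')^{-1}\preceq A^{-1}$ and $\det A'/\det A\le\exp\tr\{A^{-1}(A'-A)\}\le e^u$.
\end{proof}

\begin{lemma}[Jitter acts like independent noise]\label{lem:jitter}
Consider a procedure in standard form of size $B$. Let $v=(v_t)_t$ be predictable real functions on $\cZ$ with $P(vv^\top)\preceq I$ and $|v|^2\le B$. Put $\Theta=(\hat P_1-P)(vv^\top)$. Replace the errors $g_t$ by linear functionals of an independent standard Gaussian vector, chosen predictably given the data, whose Gram matrix is $I+\Theta$. Then the law of the transcript changes by at most $cB/\sqrt m$ in total variation.
\end{lemma}

\begin{proof}
All expectations are under the procedure in standard form. We will show that
\begin{equation}\label{eq:theta}
E|\Theta g|^2\le cB^2/m .
\end{equation}

\emph{Step 1: \eqref{eq:theta} suffices.} Given the data, the transcript and the sequence of errors determine each other, so we compare the laws of the errors. Let $\sigma\ge0$ be the largest $t$ for which the leading $t\times t$ block of $\Theta$ has Hilbert--Schmidt norm at most $1/2$. The event $\{\sigma\ge t\}$ is known before step $t$. Let $\Theta^\sigma$ be $\Theta$ with the rows and columns beyond $\sigma$ set to zero. This matrix is predictable given the data. On $\{\sigma=Q\}$, the law of the modified errors agrees with $\gamma_{I+\Theta^\sigma}$.

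The distance in question is therefore at most $\Pr(\sigma<Q)+E\,\TV(\gamma_I,\gamma_{I+\Theta^\sigma})$. Apply Markov's inequality to the first term. To the second, apply Pinsker's inequality and Lemma~\ref{lem:lsi} with zero signal. This gives the bound
\[
4E\|\Theta\|_{\HS}^2+(E|\Theta^\sigma g|^2)^{1/2}.
\]
For fixed $s$, the sums $\sum_{u\le t}\Theta_{su}g_u$, $t\ge s-1$, form a martingale. Optional stopping gives $E|\Theta^\sigma g|^2\le E|\Theta g|^2$. Orthogonality of the increments gives $E|\Theta g|^2\ge\sum_{s\le u}E\Theta_{su}^2\ge\frac12E\|\Theta\|_\HS^2$. So \eqref{eq:theta} proves the lemma when $B\le\sqrt m$, and the other case is trivial.

\emph{Step 2: decoupling two records.} Put $F(z)=v(z)v(z)^\top-P(vv^\top)$ and $F_i=F(Z_{1i})$. By exchangeability,
\[
E|\Theta g|^2\le n_1^{-1}E|F_1g|^2+|E\langle F_1g,F_2g\rangle| .
\]
Since $P(vv^\top)\preceq I$, Bessel's inequality gives
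\begin{equation}\label{eq:bessel}
|P(vf)|^2\le Pf^2\qquad\text{for every real function }f.
\end{equation}
Hence $E|F_1g|^2\le2B\,E(v(Z_{11})^\top g)^2+2E\,P(v^\top g)^2\le4B^2$.

For the cross term, let $w$ be an independent standard Gaussian vector. Put $g^{(1)}=(g+w)/2$ and $g^{(2)}=(g-w)/2$, which are independent $\mathcal N(0,I/2)$ vectors. Averaging over $w$ gives
\[
E\langle F_1g,F_2g\rangle=4E\langle F_1g^{(1)},F_2g^{(2)}\rangle+E\tr(F_1F_2).
\]
A target record at $z$ contributes the vector $d(z)=(\psi_t^1(z)/n_1)_t$ to the answers, and $|d(z)|^2\le cB/m$. Let $a^{(i)}=d(Z_{1i})+g^{(i)}$ for $i=1,2$. Let $\cG$ be generated by $a^{(1)}$, $a^{(2)}$ and all records other than $Z_{11}$ and $Z_{12}$. The transcript can be reconstructed from these one step at a time, so it is $\cG$-measurable, and so are all the queries.

Given the data, the density of $(a^{(1)},a^{(2)})$ is proportional to $\prod_{i=1,2}\exp\{-|a^{(i)}-d(Z_{1i})|^2\}$. So $Z_{11}$ and $Z_{12}$ are conditionally independent given $\cG$. By Cauchy--Schwarz and symmetry,
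\begin{equation}\label{eq:cross}
|E\langle F_1g,F_2g\rangle|\le4E\big|E[F_1g^{(1)}\mid\cG]\big|^2+E\big\|E[F_1\mid\cG]\big\|_\HS^2 .
\end{equation}

\emph{Step 3: one record.} Put $\delta(z)=d(z)-d(Z_{11})$. The likelihood ratio of $(a^{(1)},a^{(2)})$ for replacing $Z_{11}$ by $z$ is $L(z)=\exp\{2\delta(z)^\top g^{(1)}-|\delta(z)|^2\}$. Apply Lemma~\ref{lem:mart} to $\sqrt2g^{(1)}$, with $g^{(2)}$ included in $\mathcal D$. It gives $\|L(z)-1\|_4\le c\sqrt{B/m}$ and $\|v(z)^\top g^{(1)}\|_4\le c\sqrt B$ for each $z$. By Bayes' rule and $PF=0$,
\[
E[F_1\mid\cG]=E\big[P\{F(L-1)\}\mid\cG\big],\qquad E[F_1g^{(1)}\mid\cG]=E\big[P(Ff)\mid\cG\big],
\]
where $f(z)=\{L(z)-1\}g^{(1)}-L(z)\delta(z)$.

We have $P\{F(L-1)\}=P\{vv^\top(L-PL)\}$. Applying \eqref{eq:bessel} to each column bounds its squared Hilbert--Schmidt norm by $B\,P(L-1)^2$, whose mean is at most $cB^2/m$. Similarly $P(Ff)=P\{v\,v^\top(f-Pf)\}$, so \eqref{eq:bessel} and Jensen's inequality give
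\[
E|P(Ff)|^2\le4\sup_{z,z'}E\{v(z)^\top f(z')\}^2 .
\]
Finally,
\[
\|v(z)^\top f(z')\|_2\le\|L(z')-1\|_4\,\|v(z)^\top g^{(1)}\|_4+\frac{cB}{\sqrt m}\|L(z')\|_2\le\frac{cB}{\sqrt m}.
\]
Both terms in \eqref{eq:cross} are thus at most $cB^2/m$, which proves \eqref{eq:theta}.
\end{proof}

\end{document}
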